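\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
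\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\CM}{CM}

\begin{document}

\title[Supersingular primes for Mumford's fourfolds]{A short proof of the infinitude of supersingular primes for some of Mumford's abelian fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen extended Elkies' theorem on supersingular primes to certain Kuga--Satake abelian varieties, and thereby to some of Mumford's fourfolds. We give a short proof of this result under fewer hypotheses. The proof fixes one CM field and uses its CM points of all conductors. The pigeonhole principle then replaces deformation theory on integral models, and an irrational rotation of a circle replaces the equidistribution of primes.
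\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
By a theorem of Elkies \cite{Elk87,Elk89}, the set of supersingular primes of an elliptic curve is infinite whenever its field of definition has a real place. His method has been carried over to several Shimura curves of PEL type \cite{Jao03,Sad04,BG08,LMPT25}. Chen \cite{Che25} treated quaternionic Shimura curves of Hodge type, among them the base curves of some of Mumford's families of abelian fourfolds \cite{Mum69}. Our purpose is to give a simpler proof of Chen's theorem.

\subsection{The main result}
Let $F$ be a totally real field of narrow class number $1$. Let $B$ be a quaternion algebra over $F$ that is split at every finite place and at exactly one real place, and let $\cO^1$ be the norm one group of a maximal order. Write $C/F$ for the canonical model of $\cO^1\backslash\cH$, where $\cH$ is the upper half plane. An abelian variety $A$ parametrized by the Kuga--Satake datum $(G,X)$ of \S\ref{sec:av} has a moduli point $x$ on $C$. As in \cite[\S6]{Che25}, its field of moduli is $F(x)$.

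\begin{theorem}\label{thm:main}
Suppose that $C\simeq\bP^1_F$. If $F(x)$ has odd degree over $F$, then $A$ has infinitely many primes of supersingular reduction.
\end{theorem}

\begin{corollary}\label{cor:chen}
Suppose that $C\simeq\bP^1_F$ and that $2$ is inert in $F$. Let $e$ be an elliptic point of order $2$ on $C$. If $F(x)$ lies in an extension of $F(e)$ of odd degree, then $A$ has infinitely many primes of supersingular reduction.
\end{corollary}

The corollary is \cite[Theorem 1.1]{Che25} without its two hypotheses on the class numbers of extensions of $F$. For cubic $F$, the variety $A$ is isogenous to a power of one of Mumford's fourfolds \cite{Gal00}, and the conclusion passes to that fourfold.

\subsection{Related works}
The plan of intersecting $x$ with a divisor of CM points and applying a reciprocity law is due to Elkies. In \cite{Che25} the divisor belongs to two specific orders in $F(\sqrt{-\lambda})$, for a varying prime $\lambda$. One has to show that its points pair off modulo $\lambda$. This is done with integral canonical models, Grothendieck--Messing theory and the Tate conjecture for special endomorphisms. One also has to find all of its real points, and to position them at all real places at once by Hecke's equidistribution theorem.

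The sequel \cite{Che26} removes the genus zero hypothesis and the two class number hypotheses, and contains Theorem~\ref{thm:main} when $2$ is inert in $F$. It still relies on both steps just described. Two ideas used below appear there: Hecke translates of $x$ can replace an auxiliary elliptic point (a suggestion credited to J.~Lam), and the real points in a suitable Hecke tree form a line. We do not treat higher genus.

The description of real points by geodesics goes back to Shimura \cite{Shi75}, and Lemma~\ref{lem:median} is a variant of the tree argument in \cite{Elk04}. CM points of different conductors in one imaginary quadratic field are also combined with isogenies and reciprocity in \cite{Yap26}, in order to bound torsion. What appears to be new here is that neither of the two difficult steps is needed.

\subsection{The strategy of the proof}
Suppose there are only finitely many supersingular primes, and fix a CM extension $L/F$ in which they all split.

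\subsubsection{Finite places}
There are infinitely many points with CM by $L$, but they have finitely many reductions at the primes ramified in $L$. So two of their minimal polynomials have a product $P$ that is a constant times a square modulo each such prime. Hilbert reciprocity then shows that $P$ is negative at an even number of the real points of $D$, for any $F$-rational divisor $D$ of even degree made of Hecke translates of the conjugates of $x$.

\subsubsection{Real places}
For a suitable prime $\fq$, the Hecke translates by powers of $\fq$ have real points at just one real place of $F$. These points move along closed geodesics by an irrational rotation. One of them can be made to cross a zero of $P$ while the others cross none, which changes the parity. We never need to count or locate the real zeros of $P$.

\subsection{Organization of the paper}
The classical facts that we use about Shimura curves are stated in \S2, and \S3 draws two consequences for CM points. The finite places are handled in \S4 and the real places in \S5. The theorem and its corollary are proved in \S6.

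\subsection{Notation and conventions}
Let $\rho$ be the real place at which $B$ splits. We use it to regard $F\subset\Qbar\subset\bC$, and put $\Gal_F=\Gal(\Qbar/F)$. Conjugates of a point are taken under $\Gal_F$. Fix an identification $C=\bP^1_F$. Reduction of a point at a finite place of $\Qbar$ means the usual reduction on $\bP^1$. As $\cO^1\backslash\cH$ is compact, $F\ne\bQ$.

Since $F$ has narrow class number $1$, its ideals are principal, its units take all signs, and its totally positive units are squares. For each real place $\tau$, fix a unit $\epsilon_\tau$ that is negative only at $\tau$. A subscript $\tau$ on a curve, divisor or polynomial denotes base change along $\tau$. An abelian variety in characteristic $p$ is supersingular if all its Newton slopes are $1/2$.

\section{Preliminaries}

\subsection{The Shimura curve}
For a prime $\fp$ of $F$, the homothety classes of lattices in $F_\fp^2$ are the vertices of an $(N\fp+1)$-regular tree. Let $\cT_\fp$ be this set of vertices and $d_\fp$ its distance. Let
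\[
\cT=\PGL_2(\bA_{F,f})/\PGL_2(\widehat{\cO}_F)
\]
be the restricted product of the $\cT_\fp$, and put $\delta(v,v')=\prod_\fp\fp^{d_\fp(v_\fp,v'_\fp)}$ for $v,v'\in\cT$.

For a real place $\tau$, let $B_\tau$ be the quaternion algebra split exactly at $\tau$ and at the finite places, so that $B_\rho=B$. After a choice of splittings, $B_\tau^\times$ acts on $\cH^\pm=\bC\smallsetminus\bR$ and on $\cT$. We use the following properties of the canonical model.

\begin{enumerate}[label=(S\arabic*)]
\item For every $\tau$ we have $C_\tau(\bC)=B_\tau^\times\backslash(\cH^\pm\times\cT)$, and complex conjugation acts by $[z,v]\mapsto[\bar z,v]$.
\item For every nonzero ideal $\fa\subset\cO_F$ there is a correspondence $T_\fa$ on $C$, defined over $F$, which in each of these uniformizations is given by $T_\fa[z,v]=\sum_{\delta(v,v')=\fa}[z,v']$.
\item Let $L\subset B$ be a CM extension of $F$ whose multiplicative group fixes $z\in\cH^\pm$. Then $[z,v]\in C(L^{\mathrm{ab}})$ for all $v$. For one of the two $F$-embeddings $L\subset\bC$, the Artin symbol of any $s\in\bA_{L,f}^\times$ sends $[z,v]$ to $[z,sv]$.
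\end{enumerate}

The model, its Hecke correspondences and (S3) are due to Shimura \cite{Shi67}. The uniformization at $\tau\neq\rho$ is due to Doi and Naganuma \cite{DN67}, and the formula for complex conjugation is in \cite{Shi75,MS81}. See \cite[\S\S1.2, 1.3, 3.1]{YZZ13} for the adelic formulation. We have divided by the center, which changes nothing because $\bA_{F,f}^\times=F^\times\widehat{\cO}_F^\times$.

\subsection{Hecke orbits}
The \emph{Hecke orbit} of $y=[z,v]$ is $\{[z,v']:v'\in\cT\}$, the union of the supports of the $T_\fa y$. The stabilizer of $z$ in $B_\tau^\times$ is either $F^\times$ or $L^\times$ for a CM extension $L/F$. In the first case $y$ is \emph{non-CM}, and $v'\mapsto[z,v']$ identifies $\cT$ with the Hecke orbit. In the second case $y$ has \emph{CM by $L$}. Then some element of $L^\times$ moves $v$, for instance one whose norm has odd valuation at some prime.

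Thus $y$ is CM if and only if it occurs in $T_\fa y$ for some $\fa\ne\cO_F$. By (S2), it follows that Hecke orbits, the property of being non-CM, and the function $\delta$ on a non-CM orbit are all respected by $\Gal_F$. They are also respected by the map $C(\Qbar)\to C_\tau(\bC)$ given by any extension of $\tau$ to $\Qbar$.

\begin{lemma}\label{lem:median}
Let $x\in C(\Qbar)$ be a non-CM point of odd degree over $F$. Its Hecke orbit contains a point of odd degree whose conjugates lie in pairwise distinct Hecke orbits.
\end{lemma}

\begin{proof}
Let $H\subset\Gal_F$ be the stabilizer of the Hecke orbit. It contains the stabilizer of $x$, so both $[\Gal_F:H]$ and $\#(Hx)$ are odd. Identify the orbit with $\cT$ and consider the $H$-invariant function
\[
f(v)=\sum_\fp f_\fp(v_\fp),\qquad f_\fp(v_\fp)=\sum_{y\in Hx}d_\fp(v_\fp,y_\fp).
\]
Each $f_\fp$ is convex along paths in the tree, so it is constant on the path between two minimizing vertices. But it changes by an odd number along every edge. Hence $f_\fp$ has a unique minimizing vertex, which is $x_\fp$ for almost all $\fp$, and $f$ has a unique minimizing point. The stabilizer of that point in $\Gal_F$ is exactly $H$, which gives both assertions.
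\end{proof}

\subsection{The abelian varieties}\label{sec:av}
Let $V$ be the trace zero part of $B$, regarded as a quadratic space over $\bQ$ with the form $\Tr_{F/\bQ}\circ\nrd$. Conjugation embeds $G_0=\Res_{F/\bQ}(B^\times/F^\times)$ in $\SO(V)$. The group $G$ is its preimage in $\GSpin(V)$, a central extension of $G_0$ by $\bG_m$. A point $z$ of $X\simeq\cH^\pm$ is a homomorphism $h_z:\Res_{\bC/\bR}\bG_m\to G_\bR$ lifting the usual one for $G_0$. It makes the Clifford algebra of $V$ into the rational Hodge structure of an abelian variety, and these are the abelian varieties parametrized by $(G,X)$.

By Hilbert's Theorem 90, $G(\bQ)$ surjects onto $B^\times/F^\times$. So the isogeny class attached to $z$ depends only on the Hecke orbit of $y=[z,v]\in C(\bC)$. We denote it by $A_y$.

At a sufficiently small level, the Shimura variety of $(G,X)$ is a smooth projective curve $Y$. It has a finite surjective map $Y\to C$ and carries an abelian scheme $\cA$, all defined over a number field \cite[\S\S7, 13, 14]{Mil05}. The fibers of $\cA$ at the points above $y$ belong to the class $A_y$. In particular, $A_y$ is defined over $\Qbar$ if $y\in C(\Qbar)$. For such $y$, let $S(y)$ be the set of primes of $F$ that lie under a place of $\Qbar$ where $A_y$ has good supersingular reduction. We must show that $S(x)$ is infinite.

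\section{CM points}

Let $L\subset\Qbar$ be a CM extension of $F$, and let $\CM(L)\subset C(\Qbar)$ be the set of all points with CM by $L$. This set is stable under $\Gal(\Qbar/L)$ by (S3) and under complex conjugation by (S1), hence under $\Gal_F$. In this section $\fp$ is a prime of $F$ that does not split in $L$, and $w$ is a place of $\Qbar$ above $\fp$. Both lemmas are standard.

\subsection{Definition field}

\begin{lemma}\label{lem:finite}
The reduction at $w$ of every point of $\CM(L)$ lies in the finite set $\bP^1(\bF_{(N\fp)^2})$.
\end{lemma}

\begin{proof}
Regard a uniformizer of $F_\fp$ as an idele of $L$ supported at the unique place above $\fp$. This idele belongs to $\bA_{F,f}^\times$, so it acts trivially on $\cT$. By (S3), its Artin symbol fixes every point of $\CM(L)$. That symbol lies in the decomposition group at $w$ and acts on the residue field by $a\mapsto a^{(N\fp)^2}$.
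\end{proof}

\subsection{Supersingular reduction}
An abelian variety over $\Qbar$ with complex multiplication by a CM algebra $M$, of type $\Phi\subset\Hom(M,\Qbar)$, has good reduction at $w$. The Shimura--Taniyama formula says that the slopes of the reduction are the ratios $\#(\omega\cap\Phi)/\#\omega$. Here $\omega$ runs over the orbits on $\Hom(M,\Qbar)$ of the decomposition group $\Delta_w\subset\Gal(\Qbar/\bQ)$. See \cite[\S10]{Mil05}.

\begin{lemma}\label{lem:ST}
If $y\in\CM(L)$, then $A_y$ has supersingular reduction at $w$.
\end{lemma}

\begin{proof}
Write $y=[z,v]$. The map $h_z$ factors through the torus of $G$ lying above $\Res_{F/\bQ}(L^\times/F^\times)$, so $A_y$ has complex multiplication, say of type $\Phi$. Its Hodge cocharacter is determined by its spinor norm, which is defined over $\bQ$, and by its image in $G_0$. That image lies in the factor of the torus indexed by $\rho$, which is split by $L$. So the cocharacter is defined over $L$, and $\Gal(\Qbar/L)$ preserves $\Phi$.

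As $\fp$ does not split, some element of $\Delta_w$ agrees with complex conjugation on $L$. This element exchanges $\Phi$ with its complement. Therefore exactly half of each orbit $\omega$ lies in $\Phi$.
\end{proof}

\section{Non-Archimedean places}

In this section we show that finiteness of $S(x)$ imposes a relation among signs at the real places. The only integral model involved is obtained by spreading out.

\begin{lemma}\label{lem:spread}
There is a finite set $S_0$ of primes of $F$, containing those above $2$, with the following property. If $y,y'\in C(\Qbar)$ have the same reduction at a finite place $w$ not above $S_0$, then $A_y$ and $A_{y'}$ have isogenous good reductions at $w$.
\end{lemma}

\begin{proof}
The map $Y\to\bP^1$ is finite and flat. For some number field $K$ and even integer $N$, it extends to a finite flat surjection $\cY\to\bP^1$ over $\cO_K[1/N]$, and $\cA$ extends to an abelian scheme over $\cY$. Let $S_0$ consist of the primes dividing $N$.

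Let $\cO_w\subset\Qbar$ be the valuation ring of $w$. The fibers of $\cY$ over $y,y'\in\bP^1(\cO_w)$ are finite flat $\cO_w$-schemes with the same nonempty special fiber. Choose a point of that special fiber. By flatness it is the reduction of a $\Qbar$-point above $y$, and also of one above $y'$. The fiber of $\cA$ at the chosen point is thus a reduction of both $A_y$ and $A_{y'}$.
\end{proof}

A real binary form of even degree has a well-defined sign at each point of $\bP^1(\bR)$.

\begin{proposition}\label{prop:signs}
Let $x\in C(\Qbar)$ be non-CM. Let $L=F(\sqrt{-\lambda})$ be a CM extension in which all primes of $S(x)\cup S_0$ split, and let $\Sigma\subset\CM(L)$ be infinite. There is a squarefree binary form $P$ over $F$, of even degree, such that:
\begin{enumerate}
\item all zeros of $P$ lie in $\CM(L)$, and at least one lies in $\Sigma$;
\item if $D$ is a reduced effective divisor over $F$ of even degree, each of whose points is conjugate to a point in the Hecke orbit of $x$, then
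\begin{equation}\label{eq:signs}
\prod_{\tau:F\to\bR}\ \prod_{y\in D_\tau(\bR)}\sgn P_\tau(y)=1.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
For $c\in\Sigma$, let $P_c$ be a primitive irreducible binary form over $\cO_F$ vanishing at $c$. If $\fp$ ramifies in $L$, then by Gauss's lemma and Lemma~\ref{lem:finite}, all zeros of $P_c\bmod\fp$ lie in $\bP^1(\bF_{(N\fp)^2})$. Record the parity of $\deg P_c$ and, for each ramified $\fp$, the parity of the order of vanishing of $P_c\bmod\fp$ at each point of this finite set. There are finitely many possible records, so two non-conjugate points $c,c'\in\Sigma$ have the same one. Put $P=P_cP_{c'}$. This form is squarefree of even degree and satisfies (1). For each ramified $\fp$ we have
\[
P\equiv a_\fp W_\fp^2\pmod\fp,
\]
where $a_\fp$ is a constant and $W_\fp$ is a binary form, both over $\cO_F/\fp$.

Let $Q$ be a primitive binary form over $\cO_F$ with divisor $D$, and let $R=\res(Q,P)\in\cO_F$ be the resultant. It is nonzero because $D$ contains no CM point.

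We claim that $R$ is a unit at every prime $\fp$ that does not split in $L$. Otherwise a point of $D$ and a point of $\CM(L)$ have the same reduction at some place above $\fp$. After applying an element of $\Gal_F$ to both points and to the place, we may assume that the first point is in the Hecke orbit of $x$. Since $\fp\notin S_0$, Lemmas~\ref{lem:ST} and~\ref{lem:spread} give $\fp\in S(x)$. This contradicts the hypothesis on $L$.

It follows that the Hilbert symbol $(R,-\lambda)_\fp$ is $1$ at every finite prime. This is clear if $\fp$ splits. If $\fp$ is inert, it holds because $R$ is a unit. If $\fp$ ramifies, then $\fp$ is odd and
\[
R\equiv a_\fp^{\deg D}\res(Q,W_\fp)^2\pmod\fp
\]
is a nonzero square, so $R$ is a square in $F_\fp$.

Since $-\lambda$ is totally negative, Hilbert reciprocity now gives $\prod_\tau\sgn\tau(R)=1$. Finally, $\tau(R)$ is the product of the values of $P_\tau$ at the zeros of $Q_\tau$, in suitable homogeneous coordinates. Each pair of complex conjugate zeros contributes a positive factor, and rescaling $Q_\tau$ does not affect the sign because $\deg P$ is even. This proves \eqref{eq:signs}.
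\end{proof}

\section{Archimedean places}

In this section we attach a closed geodesic to each real non-CM point. We then find the real Hecke translates of the point, and some CM points, on this geodesic.

\subsection{Real points on the Shimura curve}

\begin{lemma}\label{lem:mu}
Let $[z,v]\in C_\tau(\bR)$ be non-CM. There is $\mu\in B_\tau$ with $\mu z=\bar z$ and $\mu^2=-\epsilon_\tau$. A point $[z,v']$ is real if and only if $\mu v'=v'$.
\end{lemma}

\begin{proof}
By (S1), the point $[z,v']$ is real if and only if some element of $B_\tau^\times$ sends $z$ to $\bar z$ and fixes $v'$. Let $\mu$ be such an element for $v$. Since the point is non-CM, every element sending $z$ to $\bar z$ lies in $F^\times\mu$. This gives the last assertion.

The element $\mu^2$ fixes $z$, so it is scalar, while $\mu$ is not. Thus $\mu^2=-\nrd\mu$. The norm $\nrd\mu$ is negative at $\tau$, since $\mu$ exchanges the two half planes. It is positive at the other real places, where $B_\tau$ is ramified. It has even valuation at every prime, since $\mu v=v$. Hence $\nrd\mu\in\epsilon_\tau F^{\times2}$, and we may rescale $\mu$.
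\end{proof}

As $\nrd\mu$ is a unit, $\mu$ fixes the homothety class of a lattice only if it preserves the lattice itself.

Put $\epsilon=\epsilon_\rho$ and $E=F(\sqrt{-\epsilon})\subset\bR$. This is a quadratic extension of $F$ with two real and $[F:\bQ]-1$ complex places. Denote its involution by $a\mapsto a'$. Let $y=[z,v]\in C(\bR)$ be non-CM, and choose $\mu$ as in Lemma~\ref{lem:mu}. There is $g\in\GL_2(\bR)$ with
\begin{equation}\label{eq:g}
g^{-1}\mu g=\sqrt{-\epsilon}\,\diag(1,-1),\qquad g(i)=z.
\end{equation}
Indeed, the first condition makes $g^{-1}z$ purely imaginary, and we can then adjust $g$ by a diagonal matrix. Define
\[
\gamma_y:\bR\to C(\bR),\qquad\gamma_y(t)=[g(ie^t),v].
\]
These points are real because $\mu$ fixes $v$ and sends $g(ie^t)$ to its complex conjugate. Replacing $(\mu,g)$ by $\bigl(-\mu,\,g\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\bigr)$ replaces $\gamma_y(t)$ by $\gamma_y(-t)$.

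Embed $E$ in $B$ by $\sqrt{-\epsilon}\mapsto\mu$. Then $g^{-1}ag=\diag(a,a')$, so
\begin{equation}\label{eq:shift}
[g(ie^t),a^{-1}v]=\gamma_y\bigl(t+\log(a/a')\bigr)\qquad\text{for }a\in E^\times\text{ with }a/a'>0.
\end{equation}
By Dirichlet's unit theorem, $\cO_F[\sqrt{-\epsilon}]$ has a unit no positive power of which lies in $F$. Let $u$ be its square and put $\ell=\log(u/u')\ne0$. Since $u\in\cO_F[\mu]^\times$ fixes $v$, every $\gamma_y$ has period $\ell$.

\subsection{Real Hecke translates}\label{sec:q}
By Chebotarev's theorem there is an odd prime $\fq$ of $F$ whose Frobenius in the compositum of the fields $F(\sqrt{-\epsilon_\tau})\subset\bC$ is complex conjugation. Thus $\fq$ splits in $E$, and is inert in $F(\sqrt{-\epsilon_\tau})$ for all $\tau\ne\rho$.

Let $\fQ$ be a prime of $E$ above $\fq$. Ray class groups are finite, so some power $\fQ^h$ with $h\geq1$ has a generator $\pi\equiv1\pmod2$ with $\pi,\pi'>0$. Since $2\cO_E\subset\cO_F[\sqrt{-\epsilon}]$, we have $\pi\in\cO_F[\sqrt{-\epsilon}]$. Put $\alpha=\log(\pi/\pi')$. No positive power of $\pi/\pi'$ is a unit, so
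\begin{equation}\label{eq:irrational}
\alpha/\ell\notin\bQ.
\end{equation}

\begin{lemma}\label{lem:translates}
Let $y\in C_\tau(\bR)$ be non-CM and let $m\geq1$. If $\tau\ne\rho$, then $T_{\fq^{mh}}y$ has no real point. If $\tau=\rho$, it has exactly two, namely $\gamma_y(m\alpha)$ and $\gamma_y(-m\alpha)$.
\end{lemma}

\begin{proof}
Write $y=[z,v]$. By Lemma~\ref{lem:mu}, we must find the classes of $\mu$-stable lattices at distance $mh$ from $v_\fq$ in $\cT_\fq$. As $\fq$ is odd, $\cO_{F_\fq}[\mu]$ is the maximal order of $F_\fq[\mu]$.

If $\tau\ne\rho$, then $F_\fq[\mu]$ is an unramified field extension of $F_\fq$. All $\mu$-stable lattices are then homothetic, so $v_\fq$ is the only fixed vertex.

If $\tau=\rho$, then $F_\fq[\mu]\simeq F_\fq\times F_\fq$. The stable lattices are those spanned by two eigenvectors of $\mu$. Their classes form a line through $v_\fq$, on which $\pi$ acts by a translation of length $h$. At any prime $\fp\ne\fq$, the element $\pi\in\cO_F[\mu]$ has unit norm and so fixes $v_\fp$. The real points are therefore $[z,\pi^{\mp m}v]$, and these equal $\gamma_y(\pm m\alpha)$ by \eqref{eq:shift}.
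\end{proof}

\subsection{CM points on the geodesic}

\begin{lemma}\label{lem:L}
Let $y\in C(\bR)$ be non-CM and let $S$ be a finite set of primes of $F$. There is a CM extension $L/F$, split at every prime of $S$, such that $\gamma_y(\bR)\cap\CM(L)$ is infinite.
\end{lemma}

\begin{proof}
The elements of $B$ that anticommute with $\mu$ form an $F$-plane $U$, and they have trace zero. Over $F_\fp$ the matrix $\mu$ is conjugate to $\left(\begin{smallmatrix}0&-\epsilon\\1&0\end{smallmatrix}\right)$, which anticommutes with $\diag(1,-1)$. So $U\otimes F_\fp$ contains an element of square $1$. At $\rho$, the plane $g^{-1}(U\otimes\bR)g$ consists of all antidiagonal matrices.

By weak approximation in $U$, there is $\nu\in U$ such that $\nu^2\in F_\fp^{\times2}$ for all $\fp\in S$, and $g^{-1}\nu g=\left(\begin{smallmatrix}0&b\\c&0\end{smallmatrix}\right)$ with $bc<0$. Then $\nu^2=-\nrd\nu$ is negative at $\rho$, and also at the other real places, where $B$ is ramified. So $L=F(\nu)$ is a CM extension split at $S$.

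The element $\nu$ fixes $g(ie^{t})$, where $e^{2t}=-b/c$. By \eqref{eq:shift}, all the points $\gamma_y(t+m\alpha)$ with $m\in\bZ$ have CM by $L$. The fibers of $\gamma_y$ are closed and discrete, hence finite modulo $\ell$. By \eqref{eq:irrational}, infinitely many of these points are distinct.
\end{proof}

\begin{lemma}\label{lem:separate}
Let $y_1,y_2\in C(\bR)$ be non-CM, and suppose that $\gamma_{y_1}(t)\in\CM(L)$.
\begin{enumerate}
\item If $\gamma_{y_2}(t)$ or $\gamma_{y_2}(-t)$ lies in $\CM(L)$, then $y_1$ and $y_2$ are in the same Hecke orbit.
\item The point $\gamma_{y_1}(-t)$ does not lie in $\CM(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $L=F(\sqrt{-\lambda})$, and let $(z_j,\mu_j,g_j)$ be the data \eqref{eq:g} for $y_j$. In (1), after changing the sign of $\mu_2$ if necessary, we may assume that $\gamma_{y_2}(t)\in\CM(L)$. For $j=1,2$, the point $g_j(ie^t)$ is then fixed by some $\nu_j\in B$ with $\nu_j^2=-\lambda$. Up to sign, only one real matrix of square $-\lambda$ fixes $ie^t$. So we may choose the signs of the $\nu_j$ so that
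\[
g_j^{-1}\nu_jg_j=\sqrt\lambda\begin{pmatrix}0&-e^t\\e^{-t}&0\end{pmatrix}\qquad(j=1,2).
\]
Thus $g_2g_1^{-1}$ conjugates $(\mu_1,\nu_1)$ to $(\mu_2,\nu_2)$. Each pair anticommutes and so generates the $F$-algebra $B$. By the Skolem--Noether theorem, $g_2g_1^{-1}$ is a real multiple of some $b\in B^\times$. Then $bz_1=z_2$, which proves (1).

If (2) fails, the same argument applies with $z_2=z_1$ and $\mu_2=-\mu_1$. It gives $b\in B^\times$ that fixes $z_1$ and anticommutes with $\mu_1$. This is impossible, since $y_1$ is non-CM.
\end{proof}

\section{Proof of main theorem}

We now apply the relation \eqref{eq:signs} to the Hecke translates of \S\ref{sec:q}.

\subsection{Proof of Theorem~\ref{thm:main}}
If $x$ has CM by a field $L$, then $S(x)$ contains every prime inert in $L$, by Lemma~\ref{lem:ST}. So let $x$ be non-CM, and suppose for a contradiction that $S(x)$ is finite. This set depends only on the Hecke orbit of $x$. By Lemma~\ref{lem:median}, we may therefore assume that the conjugates of $x$ lie in pairwise distinct Hecke orbits.

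Let $x_1,\dots,x_r$ be the conjugates of $x$ that lie in $C(\bR)$, and put $\gamma_j=\gamma_{x_j}$. We have $r\geq1$ because $x$ has odd degree. Apply Lemma~\ref{lem:L} to $x_1$ and $S(x)\cup S_0$ to obtain a field $L$. Let $\Sigma$ be the set of non-elliptic points in $\gamma_1(\bR)\cap\CM(L)$. It is infinite, as $C$ has finitely many elliptic points. Let $P$ be the form given by Proposition~\ref{prop:signs}, and define the $\ell$-periodic function
\[
s(t)=\prod_{j=1}^r\sgn P(\gamma_j(t))\cdot\sgn P(\gamma_j(-t)).
\]

\emph{The function $s$ equals $1$ on a dense set.} For $m\geq1$, let $D_m=\sum_yT_{\fq^{mh}}y$, where $y$ runs over all conjugates of $x$. This divisor is reduced and defined over $F$. Its degree is a multiple of $N\fq+1$, hence even. Suppose that a point of $T_{\fq^{mh}}y$ is real on $C_\tau$. Then $y$ and its complex conjugate on $C_\tau$ are conjugates of $x$ in the same Hecke orbit, so $y$ is itself real on $C_\tau$. By Lemma~\ref{lem:translates}, the divisor $D_m$ has no real points at the places $\tau\ne\rho$, and its real points at $\rho$ are the $2r$ points $\gamma_j(\pm m\alpha)$. Now \eqref{eq:signs} says that $s(m\alpha)=1$. Hence $s=1$ on $\bZ_{>0}\,\alpha+\bZ\ell$, which is dense in $\bR$ by \eqref{eq:irrational}.

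\emph{The function $s$ equals $-1$ on an open interval.} Choose $t_0$ such that $\gamma_1(t_0)\in\Sigma$ is a zero of $P$. This point is not elliptic, so $\gamma_1:\bR\to\bP^1(\bR)$ is a local diffeomorphism at $t_0$. The zero is simple, so the factor $\sgn P(\gamma_1(t))$ changes sign at $t_0$. By Lemma~\ref{lem:separate}, neither $\gamma_1(-t_0)$ nor any $\gamma_j(\pm t_0)$ with $j\geq2$ lies in $\CM(L)$. None of these points is a zero of $P$, so all other factors of $s$ are nonzero and constant near $t_0$. Hence $s=-1$ on an open interval with endpoint $t_0$.

These two statements contradict each other, so $S(x)$ is infinite.\qed

\subsection{Proof of Corollary~\ref{cor:chen}}
It suffices to show that $[F(e):F]$ is odd. Write $e=[z,v]$, where $z$ and $v$ are fixed by some $\iota\in B$ with $\iota^2=-1$, and put $L=F(\iota)$. Since $2$ is unramified in $F$, we have $\cO_L=\cO_F[\iota]$. So the points of $\cT$ fixed by $\iota$ are the classes of $\widehat{\cO}_L$-stable lattices, and they form one orbit under $\bA_{L,f}^\times$.

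By (S3), the set $\{[z,v']:\iota v'=v'\}$ is the $\Gal(\Qbar/L)$-orbit of $e$. Its size divides the class number $h(L)$, because $L^\times\widehat{\cO}_L^\times$ fixes $e$. An element $b\in B^\times$ anticommuting with $\iota$ exchanges $z$ and $\bar z$, so the set also contains $\bar e=[\bar z,v]=[z,bv]$. It is therefore the whole $\Gal_F$-orbit of $e$, and $[F(e):F]$ divides $h(L)$.

Let $n=[F:\bQ]$. Exactly $k=n+1$ places of $F$ ramify in $L$, namely the real places and the prime $2$. By Chevalley's formula \cite[Chapter 13, Lemma 4.1]{Lan90}, the number of ideal classes of $L$ fixed by $\Gal(L/F)$ is
\[
\frac{h(F)\,2^{k-1}}{[\cO_F^\times:\cO_F^\times\cap\Nm_{L/F}L^\times]}.
\]
The numerator is $2^n$. The denominator is at least $2^n$, since norms are totally positive and units take all signs. So this involution of the class group has exactly one fixed point, and $h(L)$ is odd.\qed

\begin{thebibliography}{LMPT25}

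\bibitem[BG08]{BG08} S.~Baba and H.~Granath, \emph{Primes of superspecial reduction for QM abelian surfaces}, Bull. Lond. Math. Soc. \textbf{40} (2008), 311--318.

\bibitem[Che25]{Che25} F.~Chen, \emph{Infinitely many supersingular primes for some Mumford's abelian fourfolds}, arXiv:2511.06654.

\bibitem[Che26]{Che26} F.~Chen, \emph{Infinitely many supersingular primes for abelian varieties parametrized by Shimura curves}, arXiv:2612.35850.

\bibitem[DN67]{DN67} K.~Doi and H.~Naganuma, \emph{On the algebraic curves uniformized by arithmetical automorphic functions}, Ann. of Math. (2) \textbf{86} (1967), 449--460.

\bibitem[Elk87]{Elk87} N.~D. Elkies, \emph{The existence of infinitely many supersingular primes for every elliptic curve over $\mathbf{Q}$}, Invent. Math. \textbf{89} (1987), 561--567.

\bibitem[Elk89]{Elk89} N.~D. Elkies, \emph{Supersingular primes for elliptic curves over real number fields}, Compositio Math. \textbf{72} (1989), 165--172.

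\bibitem[Elk04]{Elk04} N.~D. Elkies, \emph{On elliptic $K$-curves}, Modular curves and abelian varieties, Progr. Math., vol.~224, Birkh\"auser, 2004, 81--91.

\bibitem[Gal00]{Gal00} F.~Galluzzi, \emph{Abelian fourfold of Mumford-type and Kuga--Satake varieties}, Indag. Math. (N.S.) \textbf{11} (2000), 547--560.

\bibitem[Jao03]{Jao03} D.~Jao, \emph{Supersingular primes for rational points on modular curves}, Ph.D. thesis, Harvard University, 2003.

\bibitem[Lan90]{Lan90} S.~Lang, \emph{Cyclotomic fields I and II}, Graduate Texts in Mathematics, vol.~121, Springer, 1990.

\bibitem[LMPT25]{LMPT25} W.~Li, E.~Mantovan, R.~Pries, and Y.~Tang, \emph{Infinitely many primes of basic reduction for some abelian fourfolds}, arXiv:2511.05322.

\bibitem[Mil05]{Mil05} J.~S. Milne, \emph{Introduction to Shimura varieties}, Harmonic analysis, the trace formula, and Shimura varieties, Clay Math. Proc., vol.~4, Amer. Math. Soc., 2005, 265--378.

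\bibitem[MS81]{MS81} J.~S. Milne and K.-y. Shih, \emph{The action of complex conjugation on a Shimura variety}, Ann. of Math. (2) \textbf{113} (1981), 569--599.

\bibitem[Mum69]{Mum69} D.~Mumford, \emph{A note of Shimura's paper ``Discontinuous groups and abelian varieties''}, Math. Ann. \textbf{181} (1969), 345--351.

\bibitem[Sad04]{Sad04} M.~Sadykov, \emph{Two results in the arithmetic of Shimura curves}, Ph.D. thesis, Columbia University, 2004.

\bibitem[Shi67]{Shi67} G.~Shimura, \emph{Construction of class fields and zeta functions of algebraic curves}, Ann. of Math. (2) \textbf{85} (1967), 58--159.

\bibitem[Shi75]{Shi75} G.~Shimura, \emph{On the real points of an arithmetic quotient of a bounded symmetric domain}, Math. Ann. \textbf{215} (1975), 135--164.

\bibitem[Yap26]{Yap26} J.~W. Yap, \emph{A new proof of Merel's uniform boundedness theorem}, arXiv:2611.39721.

\bibitem[YZZ13]{YZZ13} X.~Yuan, S.-W. Zhang, and W.~Zhang, \emph{The Gross--Zagier formula on Shimura curves}, Annals of Mathematics Studies, vol.~184, Princeton University Press, 2013.

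\end{thebibliography}

\end{document}
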